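\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sym}{\mathfrak S}

\begin{document}
\title[The Dipper-James conjecture via the full twist]{Centres of Hecke algebras:\\ the Dipper-James conjecture via the full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Francis and Graham that, over any commutative ring, every central element of the Iwahori-Hecke algebra of type $A$ is a symmetric polynomial in the Jucys-Murphy operators. The matrix that has to be inverted turns out to be a matrix of multiplication by the full twist.
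\end{abstract}
\maketitle

\section{Introduction}

Write $s_i$ for the transposition $(i,i+1)$ in the symmetric group $\Sym_n$, and $\ell$ for the length function determined by these generators. Given a unit $q$ of a commutative ring $R$, the Hecke algebra $\HH_n(R,q)$ has an $R$-basis $T_w$ $(w\in\Sym_n)$, on which the generators $T_i:=T_{s_i}$ act by
\begin{equation}\label{eq:mult}
T_iT_w=
\begin{cases}
T_{s_iw}&\text{if $\ell(s_iw)>\ell(w)$,}\\
qT_{s_iw}+(q-1)T_w&\text{if $\ell(s_iw)<\ell(w)$.}
\end{cases}
\end{equation}
We need the Jucys-Murphy operators in both of their usual forms:
$$
L_i:=\sum_{1\le j<i}q^{j-i}T_{(j,i)}
\quad\text{and}\quad
\LL_i:=1+(q-1)L_i\qquad(1\le i\le n).
$$
It is standard \cite[Section 3.3]{MatBook} that these commute with one another, that symmetric polynomials in them are central, and that
\begin{equation}\label{eq:JM}
\LL_1=1,\qquad
\LL_{i+1}=q^{-1}T_i\LL_iT_i,\qquad
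T_i\LL_j=\LL_jT_i\quad(j\ne i,i+1).
\end{equation}

The subject of this paper is the following statement, now a theorem of Francis and Graham \cite[Thm 7.2]{FG}.

\begin{con}[Dipper-James]\label{con:DJ}
Every central element of $\HH_n(R,q)$ is a symmetric polynomial in $L_1,\dots,L_n$ with coefficients in $R$.
\end{con}

The case $q=1$ goes back to Jucys \cite{Jucys} and Murphy \cite{Murphy}, and the semisimple case to Dipper and James \cite{DJ}. The proof in \cite{FG} enlarges the problem to quasi-symmetric polynomials, derives recurrences for the coefficients in products of Jucys-Murphy elements, and solves them with a recursively defined family of matrices indexed by compositions. Recently Hu, Mathas, Shi and Webster \cite{HMSW} have used quiver varieties to prove the analogue for all cyclotomic Hecke algebras, over domains in which $q-1$ and the parameters are invertible. We give a short algebraic proof of Conjecture~\ref{con:DJ} which uses none of these results and treats all $R$ and $q$ at once, including $q=1$.

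Let $\langle g,h\rangle$ be the coefficient of the identity in $gh$. Thus $\langle T_v,T_w\rangle$ is $q^{\ell(v)}$ if $vw=1$ and is zero otherwise. For a partition $\mu=(\mu_1,\dots,\mu_l)$ of $n$ with $l$ non-zero parts, let $w_\mu$ be the product, in increasing order, of the simple reflections of the Young subgroup $\Sym_\mu$, and put
$$
\bar\mu:=(\mu_1-1,\dots,\mu_l-1),
\quad\text{so that}\quad
\ell(w_\mu)=|\bar\mu|=n-l.
$$
The $w_\mu$ are minimal length representatives of the conjugacy classes. Like \cite{FG}, we take coordinates on the centre from the Geck-Rouquier basis.

\begin{thm}[{\cite{GR}, \cite[Section 8.2]{GP}}]\label{thm:GR}
The centre of $\HH_n(R,q)$ has an $R$-basis $\{\Gamma_\mu\mid\mu\vdash n\}$ such that $\langle T_{w_\nu},\Gamma_\mu\rangle=\delta_{\nu,\mu}$. In particular $z=\sum_\mu\langle T_{w_\mu},z\rangle\Gamma_\mu$ for every central $z$.
\end{thm}

Let $m_\lambda$ denote the monomial symmetric function, and let $M^{(k)}(n)$ be the matrix with entries
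$$
\langle T_{w_\mu},m_\lambda(L_1,\dots,L_n)\rangle
\qquad(\mu\vdash n,\ |\bar\mu|=k,\ \lambda\vdash k).
$$
When $n\ge 2k$, each partition of $k$ occurs exactly once as $\bar\mu$ (ignoring zero parts), so this matrix is square. Francis and Graham reach Conjecture~\ref{con:DJ} by proving the next statement, and so shall we.

\begin{con}[{James; see \cite[Conj 3.5]{Mat99}}]\label{con:James}
If $n\ge 2k$, then $M^{(k)}(n)$ has an inverse with entries in $R$.
\end{con}

Our main observation is that $M^{(k)}(n)$ has a meaning in the smaller algebra $\HH_k$. For generic $q$, it is the matrix of multiplication by the full twist $\LL_1\cdots\LL_k$ on the centre of $\HH_k$, in the basis $(q-1)^{\ell(w_\lambda)}\Gamma_\lambda$ $(\lambda\vdash k)$. The full twist is a unit, and rescaling a basis does not change a determinant. Conjecture~\ref{con:James} follows.

The tool for making this identification is the relative norm, applied to centres of Hecke algebras by Jones \cite{Jones}. The closest earlier work is that of Lascoux \cite[Sections 3 and 4]{Lascoux}: Proposition~\ref{prop:Lascoux} and its proof are his, and Lemma~\ref{lem:elem} is a variant of his factorisation of square-free monomials in the $\LL_i$. Wan and Wang \cite{WW} have developed the correspondence between norms and products of symmetric functions, and M\'eliot \cite{Meliot} has used norms to study how the centre varies with $n$. We include proofs of everything we need about norms. The new step is the product rule of Lemma~\ref{lem:product}, together with the leading term that it yields. This step was suggested by identities for the operator $\nabla$ in the theory of Macdonald polynomials \cite{GHT,GM}; we borrow that symbol but use no result from the theory.

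The remaining sections do the following:
\begin{enumerate}\setcounter{enumi}{1}
\item Recall relative norms, and express elementary symmetric polynomials in the $\LL_i$ as norms.
\item Identify the generic centre with a space of symmetric functions.
\item Compute the leading term of a symmetric polynomial in the Jucys-Murphy elements.
\item Deduce Conjectures~\ref{con:James} and~\ref{con:DJ}.
\end{enumerate}

\section{Relative norms}\label{sec:norms}

Until we specialise in Section~\ref{sec:conj}, $q$ is an indeterminate, $A=\Z[q,q^{-1}]$, $K=\Q(q)$ and $\HH_n=\HH_n(K,q)$. We write $Z_n$ for the centre of $\HH_n$, and use the standard inclusions $K=\HH_0\subseteq\HH_1\subseteq\HH_2\subseteq\cdots$. Permutations act on the left, so $\ell(s_iw)<\ell(w)$ iff $w^{-1}(i)>w^{-1}(i+1)$.

Compositions may have parts equal to zero. A composition $\alpha$ of $n$ cuts $\{1,\dots,n\}$ into consecutive \emph{blocks} of sizes $\alpha_1,\alpha_2,\dots$, and $\Sym_\alpha$ is the group of permutations which preserve each block.

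\begin{defn}
Let $\alpha$ and $\beta$ be compositions of $n$ with $\Sym_\beta\subseteq\Sym_\alpha$, and let $D^\alpha_\beta$ be the set of $d\in\Sym_\alpha$ which are increasing on each block of $\beta$. The \emph{relative norm} of $h\in\HH_n$ is
$$
N^\alpha_\beta(h):=\sum_{d\in D^\alpha_\beta}q^{-\ell(d)}\,T_d\,h\,T_{d^{-1}}.
$$
When $\alpha=(n)$ we write simply $D_\beta$ and $N_\beta$.
\end{defn}

The elements $d$ here are the shortest representatives of their cosets $d\Sym_\beta$, so $\ell(du)=\ell(d)+\ell(u)$ for $u\in\Sym_\beta$. Note that $gN^\alpha_\beta(h)=N^\alpha_\beta(gh)$ whenever $g$ commutes with every $T_d$ in the sum.

\begin{lem}[cf.\ \cite{Jones}]\label{lem:norm}
With $\alpha$ and $\beta$ as above:
\begin{enumerate}
\item $N_\beta=N_\alpha\circ N^\alpha_\beta$.
\item If $h\in\HH_n$ commutes with $T_p$ for all $s_p\in\Sym_\alpha$, then $N_\alpha(h)\in Z_n$.
\end{enumerate}
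\end{lem}

\begin{proof}
Multiplication is a bijection $D_\alpha\times D^\alpha_\beta\to D_\beta$ under which lengths add. This gives (1).

For (2), fix $i$ and let $d\in D_\alpha$. If $d^{-1}(i)$ and $d^{-1}(i+1)$ lie in the same block, then they are consecutive, so $s_id=ds_p$ for some $s_p\in\Sym_\alpha$. Hence $T_iT_d=T_dT_p$ and $T_pT_{d^{-1}}=T_{d^{-1}}T_i$, and the term of $N_\alpha(h)$ indexed by $d$ commutes with $T_i$. The other elements of $D_\alpha$ fall into pairs $\{d,s_id\}$. Each pair contributes an element of the form $y+q^{-1}T_iyT_i$, whose product with $T_i$ on either side is $T_iy+yT_i+(1-q^{-1})T_iyT_i$.
\end{proof}

In particular, if $\beta$ is a composition of $k\le n$, then
\begin{equation}\label{eq:trans}
N_{(\beta,n-k)}(h)=N_{(k,n-k)}\bigl(N_\beta(h)\bigr)\qquad(h\in\HH_k).
\end{equation}
Let $e_t$ denote the elementary symmetric function of degree $t$.

\begin{lem}\label{lem:elem}
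If $j,t\ge0$ and $j+t\le n$, then
$$
e_t(\LL_{j+1},\dots,\LL_n)=N^{(j,n-j)}_{(j,t,n-j-t)}(\LL_{j+1}\cdots\LL_{j+t}).
$$
\end{lem}

\begin{proof}
Put $I=\{j+1,\dots,j+t\}$, and write $\LL_J=\prod_{i\in J}\LL_i$ for a set $J$ of indices. The permutations $d$ which index this norm fix $1,\dots,j$, and $d\mapsto d(I)$ puts them in bijection with the $t$-element subsets of $\{j+1,\dots,n\}$. It suffices to show that the term indexed by $d$ is $\LL_{d(I)}$.

This is clear for $d=1$, and we use induction on $\ell(d)$. If $d\ne1$, choose $i$ such that $d'=s_id$ is shorter than $d$. Then $d^{-1}(i+1)$ lies in $I$ and $d^{-1}(i)$ lies in the last block. So $d'$ also indexes a term, and $d'(I)$ contains $i$ but not $i+1$. The term indexed by $d$ is therefore $q^{-1}T_i\LL_{d'(I)}T_i$, which equals $\LL_{d(I)}$ by \eqref{eq:JM}.
\end{proof}

\section{Symmetric functions}\label{sec:sym}

Let $\Lambda^n$ be the $K$-space of homogeneous symmetric functions of degree $n$ in $x_1,x_2,\dots$. It has the basis $\{m_\lambda\mid\lambda\vdash n\}$, and is also spanned by the products $e_\alpha=e_{\alpha_1}e_{\alpha_2}\cdots$ for compositions $\alpha$ of $n$ \cite[Section I.2]{Macdonald}. We write $[x^\mu]f$ for the coefficient of $x_1^{\mu_1}x_2^{\mu_2}\cdots$ in $f$; this is also the coefficient of $m_\mu$ in $f$.

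\begin{defn}
Let $\theta_n:\Lambda^n\to Z_n$ be the $K$-linear isomorphism which sends $m_\mu$ to $(q-1)^{\ell(w_\mu)}\Gamma_\mu$. Equivalently, $\theta_n(f)$ is the unique central element such that
\begin{equation}\label{eq:theta}
\langle T_{w_\mu},\theta_n(f)\rangle=(q-1)^{\ell(w_\mu)}\,[x^\mu]f\qquad(\mu\vdash n).
\end{equation}
\end{defn}

\begin{prop}[Lascoux \cite{Lascoux}]\label{prop:Lascoux}
If $\alpha$ is a composition of $n$, then $\theta_n(e_\alpha)=N_\alpha(1)$.
\end{prop}

\begin{proof}
Since $N_\alpha(1)$ is central, we need only check \eqref{eq:theta}. Now
$$
\langle T_{w_\mu},N_\alpha(1)\rangle=\sum_{d\in D_\alpha}q^{-\ell(d)}\langle T_{w_\mu}T_d,T_{d^{-1}}\rangle,
$$
and the summand is the coefficient of $T_d$ in $T_{w_\mu}T_d$. Expand this product by \eqref{eq:mult}, one generator at a time. A non-empty product of distinct simple reflections is never the identity, so the only way to arrive at $T_d$ is to take the term $(q-1)T_d$ at every step. Thus the summand is $(q-1)^{\ell(w_\mu)}$ if $\ell(s_id)<\ell(d)$ for all $s_i\in\Sym_\mu$, and is zero otherwise.

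Encode $d$ by the word $c_1\cdots c_n$, where $c_i=a$ if $d^{-1}(i)$ lies in the $a$th block of $\alpha$. This identifies $D_\alpha$ with the set of words in which each letter $a$ occurs $\alpha_a$ times, and $\ell(s_id)<\ell(d)$ iff $c_i>c_{i+1}$. So we must count those words which decrease strictly along each block of $\mu$. Such a word amounts to a choice, for each $a$, of $\alpha_a$ distinct blocks of $\mu$ in which to place the letter $a$, the $b$th block being chosen $\mu_b$ times in all. The number of these choices is $[x^\mu]e_\alpha$.
\end{proof}

\begin{cor}\label{cor:induce}
Let $f\in\Lambda^k$ and $k\le n$.
\begin{enumerate}
\item $N_{(k,n-k)}(\theta_k(f))=\theta_n(fe_{n-k})$.
\item If $\mu\vdash n$, then
$$
\langle T_{w_\mu},N_{(k,n-k)}(\theta_k(f))\rangle=
\begin{cases}
(q-1)^k\,[x^{\bar\mu}]f&\text{if $|\bar\mu|=k$,}\\
0&\text{if $|\bar\mu|>k$.}
\end{cases}
$$
\end{enumerate}
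\end{cor}

\begin{proof}
For (1) we may assume that $f=e_\beta$. Both sides are then $N_{(\beta,n-k)}(1)$, by Proposition~\ref{prop:Lascoux} and \eqref{eq:trans}.

By (1) and \eqref{eq:theta}, the left side of (2) is $(q-1)^{|\bar\mu|}[x^\mu](fe_{n-k})$. As $\mu$ has $l=n-|\bar\mu|$ parts, we may put $x_i=0$ for $i>l$. Then $e_{n-k}$ becomes $x_1\cdots x_l$ if $|\bar\mu|=k$, and vanishes if $|\bar\mu|>k$.
\end{proof}

\section{Leading terms in products of Jucys-Murphy elements}\label{sec:leading}

The \emph{full twist} of $\HH_k$ is $\Omega_k:=\LL_1\cdots\LL_k$, with $\Omega_0=1$. It is central in $\HH_k$, being symmetric in $\LL_1,\dots,\LL_k$. By \eqref{eq:JM} it is a power of $q$ times a product of generators $T_i$, so it is a unit of $\HH_k(A,q)$.

Fix $n$. For a symmetric function $f$, abbreviate $f(\LL_1,\dots,\LL_n)$ to $f(\LL)$ and $f(L_1,\dots,L_n)$ to $f(L)$.

\begin{lem}\label{lem:product}
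If $z\in Z_j$ and $j+r\le n$, then
$$
e_r(\LL)\,N_{(j,n-j)}(\Omega_jz)=\sum_{t=0}^rN_{(j+t,n-j-t)}(\Omega_{j+t}z_t)
$$
for certain $z_t\in Z_{j+t}$, the last of which is $z_r=N_{(j,r)}(z)$.
\end{lem}

\begin{proof}
Put $y_t=z\,e_{r-t}(\LL_1,\dots,\LL_j)\in Z_j$ and $z_t=N_{(j,t)}(y_t)$. Elements of $Z_j$ commute with $T_i$ for all $i\ne j$, so $z_t\in Z_{j+t}$ by Lemma~\ref{lem:norm}(2). We have
\begin{align*}
e_r(\LL)\,N_{(j,n-j)}(\Omega_jz)
&=\sum_{t=0}^rN_{(j,n-j)}\bigl(y_t\,\Omega_j\,e_t(\LL_{j+1},\dots,\LL_n)\bigr)\\
&=\sum_{t=0}^rN_{(j,t,n-j-t)}\bigl(y_t\,\Omega_j\,\LL_{j+1}\cdots\LL_{j+t}\bigr)\\
&=\sum_{t=0}^rN_{(j+t,n-j-t)}\bigl(\Omega_{j+t}\,N_{(j,t)}(y_t)\bigr).
\end{align*}
For the first equality, move the central element $e_r(\LL)$ inside the norm and separate its first $j$ variables from the rest. The second follows from Lemmas~\ref{lem:elem} and~\ref{lem:norm}(1), because $y_t\Omega_j$ commutes with $T_i$ for $i>j$. The third follows from \eqref{eq:trans}, because $\Omega_j\LL_{j+1}\cdots\LL_{j+t}=\Omega_{j+t}$ is central in $\HH_{j+t}$.
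\end{proof}

To discard all but the last term of this sum, we filter $Z_n$ by the subspaces
$$
F_{-1}:=0,\qquad F_k:=\sum_{j=0}^kN_{(j,n-j)}(Z_j)\quad(0\le k\le n).
$$
Since $\Omega_jZ_j=Z_j$, Lemma~\ref{lem:product} shows that
\begin{equation}\label{eq:filter}
e_r(\LL)F_k\subseteq F_{k+r}\qquad(k+r\le n).
\end{equation}

\begin{prop}\label{prop:leading}
If $f\in\Lambda^k$ and $k\le n$, then
$$
f(\LL)\equiv N_{(k,n-k)}\bigl(\Omega_k\theta_k(f)\bigr)\pmod{F_{k-1}}.
$$
In particular $f(\LL)\in F_k$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By linearity we may assume that $f=ge_r$, where $r\ge1$, $g\in\Lambda^j$ and $j+r=k$. The inductive hypothesis and \eqref{eq:filter}, followed by Lemma~\ref{lem:product}, give
$$
f(\LL)\equiv e_r(\LL)\,N_{(j,n-j)}\bigl(\Omega_j\theta_j(g)\bigr)
\equiv N_{(k,n-k)}\bigl(\Omega_kN_{(j,r)}(\theta_j(g))\bigr)
$$
modulo $F_{k-1}$. Finally $N_{(j,r)}(\theta_j(g))=\theta_k(f)$ by Corollary~\ref{cor:induce}(1).
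\end{proof}

\begin{defn}
Let $\nabla:\Lambda^k\to\Lambda^k$ be the linear map corresponding to multiplication by the full twist: $\theta_k(\nabla f)=\Omega_k\theta_k(f)$.
\end{defn}

For example, take $k=2$, and put $u=(1-q^{-1})T_1$ and $\xi=q^{-1}(q-1)^2$. Then $\theta_2(m_{(2)})=u$, $\theta_2(m_{(1,1)})=1$, $\Omega_2=1+u$ and $u^2=\xi(1+u)$. Hence
$$
\nabla m_{(2)}=(1+\xi)m_{(2)}+\xi m_{(1,1)}
\quad\text{and}\quad
\nabla m_{(1,1)}=m_{(2)}+m_{(1,1)}.
$$

The vanishing in the next theorem, and the fact that the remaining values depend only on $\bar\mu$ and $f$, were first proved by Mathas \cite[Thms 2.7 and 3.2]{Mat99}.

\begin{thm}\label{thm:main}
If $f\in\Lambda^k$ and $\mu\vdash n$, then
$$
\langle T_{w_\mu},f(L)\rangle=
\begin{cases}
[x^{\bar\mu}]\nabla f&\text{if $|\bar\mu|=k$,}\\
0&\text{if $|\bar\mu|>k$.}
\end{cases}
$$
\end{thm}

\begin{proof}
In both cases $k\le|\bar\mu|\le n$. The element
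$$
(q-1)^kf(L)=f(\LL_1-1,\dots,\LL_n-1)
$$
differs from $f(\LL)$ by a symmetric polynomial of degree less than $k$ in the $\LL_i$. So Proposition~\ref{prop:leading} gives
$$
(q-1)^kf(L)\equiv N_{(k,n-k)}\bigl(\theta_k(\nabla f)\bigr)\pmod{F_{k-1}}.
$$
Each $\theta_j$ is surjective, so $\langle T_{w_\mu},F_{k-1}\rangle=0$ by Corollary~\ref{cor:induce}(2). Now pair the congruence with $T_{w_\mu}$, evaluate the right side by the same corollary, and cancel $(q-1)^k$.
\end{proof}

\section{Proof of the James and Dipper-James conjectures}\label{sec:conj}

Let $\Lambda^k_A$ be the $A$-span of $\{m_\lambda\mid\lambda\vdash k\}$. Any commutative ring $R$ with a chosen unit $q$ is an $A$-algebra, and $\HH_n(R,q)=R\otimes_A\HH_n(A,q)$. This specialisation respects the $T_w$, the $L_i$ and the bilinear form.

\begin{thm}[James' Conjecture]\label{thm:James}
The map $\nabla$ restricts to an automorphism of $\Lambda^k_A$. If $n\ge2k$, its matrix in the monomial basis is $M^{(k)}(n)$. Hence this matrix is invertible over $A$, and so over every $R$.
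\end{thm}

\begin{proof}
Take any $n\ge2k$. By Theorem~\ref{thm:main}, the matrix of $\nabla$ is $M^{(k)}(n)$, with row $\mu$ relabelled $\bar\mu$. Its entries lie in $A$, because the $L_i$ lie in $\HH_n(A,q)$. It remains to see that its determinant is a unit of $A$.

By the definition of $\nabla$, this is the determinant of multiplication by $\Omega_k$ on $Z_k$, which we may compute in the basis $\{\Gamma_\lambda\mid\lambda\vdash k\}$. By Theorem~\ref{thm:GR} this is also an $A$-basis of the centre of $\HH_k(A,q)$, a ring containing both $\Omega_k$ and $\Omega_k^{-1}$. These two elements therefore act by mutually inverse matrices over $A$, and the determinant is a unit.
\end{proof}

The last step is a triangularity argument, as in \cite{FG}.

\begin{thm}[The Dipper-James Conjecture]\label{thm:DJ}
Let $q$ be a unit of any commutative ring $R$. An element of $\HH_n(R,q)$ is central if and only if it is a symmetric polynomial in $L_1,\dots,L_n$ with coefficients in $R$.
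\end{thm}

\begin{proof}
For $\mu\vdash n$, put $f_\mu=\nabla^{-1}m_{\bar\mu}$. This symmetric function has coefficients in $A$ by Theorem~\ref{thm:James}. A partition $\nu$ of $n$ is determined by $\bar\nu$, so Theorem~\ref{thm:main} gives
$$
\langle T_{w_\nu},f_\mu(L)\rangle=\delta_{\nu,\mu}\qquad(\nu\vdash n,\ |\bar\nu|\ge|\bar\mu|).
$$
These are identities over $A$, so they persist in $\HH_n(R,q)$. Symmetric polynomials in the $L_i$ are central there, and Theorem~\ref{thm:GR} yields
$$
f_\mu(L)\in\Gamma_\mu+\sum_{|\bar\nu|<|\bar\mu|}R\,\Gamma_\nu.
$$
Thus the symmetric polynomials $f_\mu(L)$ $(\mu\vdash n)$ are related to the Geck-Rouquier basis by a unitriangular matrix, and so form an $R$-basis of the centre.
\end{proof}

\end{document}
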